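\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm,natbib,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\E{{\mathrm{E}}}
\def\var{{\mathrm{var}}}
\def\cov{{\mathrm{cov}}}
\def\F{{\mathcal{F}}}

\title{Optimal and Robust Public Disclosure\\ beyond Gaussian Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ui (2022) finds the optimal and the robust precision of a Gaussian public signal in a quadratic game whose players buy private information. We let the policymaker use any public signal. For every convex information cost, we give a necessary and sufficient condition for the best Gaussian signal to remain optimal. For isoelastic costs, the condition fails exactly on an explicit cone of welfare weights, where the policymaker wants to crowd in private information. If volatility is not valued and information is expensive, the asymptotically optimal rule in this cone announces the size of the shock and conceals its sign. When the cost is unknown and the timing is Ui's, his robust rule is robust among all public signals for every quadratic welfare function. We determine exactly when speaking earlier does better.
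\end{abstract}

\section{Introduction}

A central bank speaks to firms and households that can also learn on their own, at a cost. What it says changes how much they learn. \citet{ui2022a} studies this problem in a linear-quadratic Gaussian (LQG) game, where the policymaker announces the state plus normal noise. He obtains the optimal precision of the announcement when the information cost is known and isoelastic, and the robust precision when the cost is unknown. But a policymaker can do more than add normal noise. She can report a range, stay silent in some states, or reveal only the size of a shock. Are the best Gaussian rules still best when she can say anything?

The usual argument for Gaussian signals is that quadratic payoffs depend only on second moments. It does not settle this question, because the value of a private signal depends on the whole shape of the public posterior. That value need not even be concave in precision. Our approach is to summarize an equilibrium by the dispersion of actions and their sensitivity to private information. The equalities that link these quantities to the marginal cost under Gaussian signals survive as inequalities under all signals.

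When the cost is known, the inequalities bound welfare by the value of a finite-dimensional program. We show that a Gaussian rule is optimal if and only if it attains this bound. The result holds for every convex cost. For isoelastic costs, it divides the plane of welfare weights in two. Outside an explicit cone, which does not meet Ui's region of partial disclosure, no public signal improves on his rule. Inside the cone, every Gaussian rule is strictly suboptimal.

The reason is that Gaussian signals can only crowd out private information, whereas other signals can crowd it in. The gain can be large. Suppose that the cost is quadratic and high, that volatility is not valued, and that the weights lie in the cone. Measured from the outcome without any information, optimal welfare is then asymptotically 105 times the Gaussian optimum. It is 9 times the Gaussian optimum if, as in Ui's model, agents must buy information before they hear the announcement.

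When the cost is unknown, Gaussian signals fare better. Under Ui's timing, no public signal has a higher worst-case welfare than his robust rule, whatever the parameters. If the policymaker may speak first, there is exactly one region in which she can do better, and there a lottery over two precisions already improves on his rule.

Section \ref{model} sets up the model and states the inequalities. Sections \ref{known} and \ref{unknown} treat known and unknown costs, Section \ref{appl} gives an application, and Section \ref{concl} lists what remains open. The appendices contain the proofs.

\subsection{Related literature}

The game is that of \citet{angeletospavan2007}, with information acquisition as in \citet{cfp2014}. The representation of welfare by volatility and dispersion is due to \citet{uiyoshizawa2015}. We strengthen Propositions 4, 7, and 8 of \citet{ui2022a}. \citet{ui2022b} replaces the cost of precision by an entropy cost, but keeps the public signal Gaussian.

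Gaussian signals are known to be optimal in quadratic problems where the designer controls all information \citep{tamura2018,miyashitaui2023}. The constraints there concern covariance matrices, as in \citet{bergemannmorris2013}, and our inequality \eqref{parabola} is of that kind. The constraints that come from information acquisition require a different tool, the maximal correlation inequality of \citet{gebelein1941}.

\citet{bizzotto2020} and \citet{matyskova2023} study persuasion of a single receiver who can learn more at a cost. \citet{huweng2021} and \citet{dworczakpavan2022} study worst-case persuasion when outside information is exogenous. Our improving rules split the prior as in \citet{kg2011}, and announcing the size of a shock is a negative assortative signal in the sense of \citet{kcw2025}.

\section{The model}\label{model}

There is a continuum of agents. Agent $i$ chooses $a_i\in\mathbb R$ and receives $-a_i^2+2\alpha a_iA+2\beta\theta a_i$ plus a term he does not control. Here $A$ is the average action, $\alpha<1$, and $\beta>0$. The state $\theta$ is normal with variance $\sigma^2=1/\tau_\theta$. Write $k\equiv1-\alpha$. By changing the origin and unit of $\theta$, we assume $\E[\theta]=0$ and $\beta=k$. Each agent then chooses his conditional expectation of the target
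\[
T\equiv\alpha A+k\theta .
\]
Agent $i$ can observe $\theta$ plus independent normal noise of precision $\tau_i$ at a cost $C(\tau_i)$. The function $C$ is convex and continuously differentiable, with $C(0)=0$ and $C'(\tau)>0$ for $\tau>0$.

A \emph{rule} is any pair of public messages $(s_1,s_2)$, with values in standard Borel spaces, jointly distributed with $\theta$. The policymaker commits to a rule in period 1. In period 2, agents observe $s_1$ and choose their precisions. In period 3, they observe $s_2$ and their private signals, and act. A rule is \emph{late} if $s_1$ is constant, which is the timing of \citet{ui2022a}. It is \emph{Gaussian} if, in addition, $s_2$ is $\theta$ plus normal noise of precision $\tau_y\in[0,\infty]$. Releasing a Gaussian signal in period 2 would change nothing, so both timings extend his model.

Let $\omega\equiv(\theta,s_1,s_2)$. As usual, $A$ is the conditional expectation given $\omega$ of the action $a$ of a randomly drawn agent. An \emph{equilibrium} consists of a distribution $F$ of precisions for each $s_1$ and of square-integrable actions, such that precisions and actions are optimal given $T$. It is \emph{symmetric}, as in \citet{ui2022a}, if each $F$ is degenerate.

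Welfare is the expectation of $c_1\int a_j^2dj+c_2A^2+c_3\theta A+c_4A+c_5$, less information costs. The volatility is $V\equiv\E[A^2]$ and the dispersion is $D\equiv\E[(a-A)^2]$. We call $\Phi\equiv\E[(T-A)\theta]$ the \emph{sensitivity}. Under a Gaussian rule, it is the weight on the private signal per unit of precision.

\subsection*{The subgames}

The formulas in the first lemma are those of \citet{angeletospavan2007} and \citet{cfp2014}.

\begin{lemma}\label{exist}
Every rule has an equilibrium. Under a Gaussian rule with $z\equiv\tau_\theta+\tau_y$, a common precision $\tau$ gives
\[
\Phi=\Psi(\tau,z)\equiv k/(k\tau+z),\qquad D=\tau\Psi(\tau,z)^2 .
\]
The equilibrium of a Gaussian rule is unique and symmetric. Its precision $\phi(\tau_y)$ is determined by $C'(\tau)\geq\Psi(\tau,z)^2$, with equality if $\tau>0$.
\end{lemma}

It follows that $\phi(\tau_y)$ is nonincreasing and $k\phi(\tau_y)+\tau_y$ is nondecreasing.

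Now take any rule, condition on $s_1$, and fix the target. Let $M_t$ be the best action of an agent with precision $t$, and put
\[
g(t)\equiv\E[M_t^2],\qquad d_t\equiv\E[\var[M_t|\omega]],\qquad \Phi_t\equiv\E[(T-M_t)\theta].
\]
The agent maximizes $g(t)-C(t)$. The next lemma needs neither concavity nor differentiability of $g$.

\begin{lemma}\label{key}
The following holds conditionally on $s_1$.
\begin{enumerate}[\em (i)]
\item If $0\leq u<t$, then $t\Phi_t^2\leq d_t$ and $g(t)-g(u)\geq(1-u/t)d_t$.
\item If $\tau$ is an optimal precision, then $\tau\Phi_\tau^2\leq d_\tau\leq\tau C'(\tau)$. The number $t\leq\tau$ defined by $tC'(t)=d_\tau$ satisfies $\Phi_\tau^2\leq C'(t)$.
\item In every equilibrium, $\Phi=\int\Phi_\tau dF$ and $\int d_\tau dF\leq D\leq\int\tau C'(\tau)dF$.
\end{enumerate}
\end{lemma}

\subsection*{The policymaker's objective}

As in \citet{ui2022a}, let $\zeta\equiv c_1+c_3/\beta$ and $\eta\equiv c_1+c_2+kc_3/\beta$. We also write
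\[
p\equiv\eta/k,\qquad q\equiv\zeta-\eta/k .
\]

\begin{lemma}\label{welfare}
Suppose that actions are optimal given the precisions. Then welfare is $W\equiv\zeta D+\eta V-\E[C(\tau_i)]$ up to a constant, and the gain over full disclosure is
\begin{equation}
G\equiv W-\eta\sigma^2=-p\Phi+qD-\E[C(\tau_i)].\label{gain}
\end{equation}
Moreover, both unconditionally and conditionally on $s_1$,
\begin{equation}
\Phi-D=k\E[(\theta-A)^2]\geq0,\qquad \Phi^2\leq k(\Phi-D)\E[\theta^2].\label{parabola}
\end{equation}
\end{lemma}

The gain of a Gaussian rule is continuous in $\tau_y\in[0,\infty]$. We denote its maximum by $G^*$.

\section{Disclosure when information costs are known}\label{known}

\begin{definition}
A Gaussian rule is \emph{optimal} if no symmetric equilibrium of any rule yields higher welfare.
\end{definition}

\subsection{Arbitrary convex costs}\label{convex}

Let $S$ consist of $(0,0)$ and all pairs $(\tau,\Phi)$ with $\tau\geq0$ and $\tau C'(\tau)<\Phi\leq\sqrt{C'(\tau)}$. Assign to each pair a gain and a variance requirement,
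\[
w(\tau,\Phi)\equiv-p\Phi+q\tau C'(\tau)-C(\tau),\qquad
\Sigma(\tau,\Phi)\equiv\frac{\Phi^2}{k(\Phi-\tau C'(\tau))},
\]
with $\Sigma(0,0)\equiv0$. The outcome of a Gaussian rule is a point of $S$ with $\Sigma=1/z$. Define
\[
R\equiv\sup\{\E[w]:\ \E[\Sigma]\leq\sigma^2\},
\]
where the supremum is over finitely supported lotteries on $S$. Since there is one moment constraint, lotteries on two points suffice.

\begin{proposition}\label{main}
For every convex cost and every $(\zeta,\eta)$, the following holds.
\begin{enumerate}[\em (i)]
\item Every symmetric equilibrium of every rule satisfies $G\leq R$.
\item If $G^*<R$, some rule has a symmetric equilibrium with $G>G^*$.
\end{enumerate}
Thus, a Gaussian rule is optimal if and only if its gain equals $R$.
\end{proposition}

The bound $R$ need not be attainable. A point of $S$ is generated by a mixture of a point mass and a normal distribution, which may have heavier tails than the prior. The criterion is nevertheless exact, because an approximation of that mixture can be split off the prior with small probability, at no first-order loss on the remaining event.

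For full and partial disclosure, the criterion is explicit.

\begin{corollary}\label{explicit}
For every convex cost, the following holds.
\begin{enumerate}[\em (i)]
\item Full disclosure is optimal if and only if $\eta\geq0$ and $(\zeta-2\eta/k)\tau C'(\tau)\leq C(\tau)$ for all $\tau$ with $\tau^2C'(\tau)<1$.
\item A precision $\tau_y\in(0,\infty)$ is optimal if and only if $\eta\leq0$ and $z=\tau_\theta+\tau_y$ maximizes the Gaussian gain over all $z\in(0,\infty]$, including the infeasible values $z<\tau_\theta$.
\end{enumerate}
\end{corollary}

\subsection{Isoelastic costs}\label{iso}

Proposition 4 of \citet{ui2022a} characterizes the best Gaussian rule when
\begin{equation}
C(\tau)=c\tau^{1+\lambda}/(1+\lambda),\qquad c>0,\ \lambda\geq0 .\label{isocost}
\end{equation}
For these costs we can also cover asymmetric equilibria. Let $\xi\equiv\zeta-1/(1+\lambda)$ be the weight on dispersion net of the information cost.

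\begin{proposition}\label{cone}
Assume \eqref{isocost}, and consider the condition
\begin{equation}
k\xi>2\eta\quad\text{and}\quad\tau_\theta\,\xi>\phi(0)(k\xi-2\eta).\label{star}
\end{equation}
\begin{enumerate}[\em (i)]
\item If \eqref{star} fails, no equilibrium of any rule, symmetric or not, yields higher welfare than the best Gaussian rule.
\item If \eqref{star} holds, no Gaussian rule is optimal.
\end{enumerate}
\end{proposition}

To interpret \eqref{star}, suppose that the policymaker could dictate the private precision, disclose nothing, and collect $\xi D+\eta V$. When $\xi>0$ and $k\xi>2\eta$, she would choose $\tau_\theta\xi/(k\xi-2\eta)$. Condition \eqref{star} says that this exceeds $\phi(0)$, the largest precision a Gaussian rule can induce.

Condition \eqref{star} implies $\xi>0$. It therefore fails throughout Ui's region of partial disclosure, where $\xi<0$.

\subsection{Disclosure that crowds in private information}\label{crowd}

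If $\lambda>0$ and $\eta\leq0<\xi$, then \eqref{star} holds for all large $c$. In this case we can solve the unrestricted problem to first order. Note that $W=0$ when agents have no information at all.

\begin{proposition}\label{size}
Assume \eqref{isocost} with $\lambda>0$, and let $\eta\leq0<\xi$. Put $r\equiv1+1/\lambda$, and let $Z$ be standard normal. As $c\to\infty$,
\[
\frac{\sup W}{\xi\,c^{-1/\lambda}(k\sigma^2)^{2r}}\longrightarrow
\begin{cases}
1&\text{over Gaussian rules},\\
3^r&\text{over late rules},\\
\E|Z|^{4r}&\text{over all rules},
\end{cases}
\]
where each supremum is also over all equilibria. The last two limits are attained in symmetric equilibria by announcing $|\theta|$ if $|\theta|\leq\log c$ and $\theta$ otherwise, in period 3 and in period 2, respectively.
\end{proposition}

For a quadratic cost, the limits are $1$, $9$, and $105$. The marginal value of a weak private signal is proportional to the square of the posterior variance. Announcing $|\theta|$ preserves the mean of that variance and spreads it as much as possible.

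\section{Disclosure when information costs are unknown}\label{unknown}

We use the sets of costs in \citet{ui2022a}. Let $\Gamma_\infty$ be the set of twice differentiable costs with $C(0)=0$, $C'>0$, and $C''\geq0$. For $\kappa\in(0,\infty)$, let
\[
\Gamma_\kappa\equiv\{C\in\Gamma_\infty:\ C'(\kappa)\geq\Psi_\kappa^2\},\qquad\Psi_\kappa\equiv\Psi(\kappa,\tau_\theta).
\]
These are the costs with $\phi(0)\leq\kappa$.

\begin{definition}
The \emph{$\kappa$-guarantee} of a rule is the infimum of $G$ over all $C\in\Gamma_\kappa$ and all equilibria.
\end{definition}

Ui's $\kappa$-robust precision maximizes this quantity over Gaussian rules. To state its value, let $f_0(x)\equiv-px+(q-1)(x-x^2/(k\sigma^2))$ and
\[
G_\kappa^*\equiv
\begin{cases}
0&\text{if }\eta\geq0\text{ or }\kappa=\infty,\\
\min\{f_0(\Psi_\kappa),f_0(k\sigma^2)\}&\text{if }\eta<0,\ \kappa<\infty,\ q\geq1,\\
\max_{0\leq x\leq\Psi_\kappa}\{-px-(1-q)\kappa x^2\}&\text{if }\eta<0,\ \kappa<\infty,\ q<1.
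\end{cases}
\]

\begin{proposition}\label{robust}
For every $(\zeta,\eta)$ and every $\kappa\in(0,\infty]$, the following holds.
\begin{enumerate}[\em (i)]
\item The highest $\kappa$-guarantee among all late rules is $G_\kappa^*$, and a Gaussian rule attains it.
\item Some rule has a $\kappa$-guarantee above $G_\kappa^*$ if and only if $\kappa<\infty$ and $k(\zeta-1)<\eta<0$. In that case, one such rule is a lottery over two Gaussian precisions whose outcome is announced in period 2.
\end{enumerate}
\end{proposition}

In the three cases defining $G_\kappa^*$, the rule in (i) is full disclosure, no disclosure, and the precision at which $\Psi(\kappa,z)$ equals the maximizing $x$.

Part (i) holds even for welfare weights at which Gaussian rules are far from optimal under a known cost. Lemma \ref{key}(i) explains why. Whatever the public signal, agents are willing to pay a total of $D$ for their private information, and there are convex costs that make them pay almost that much. The exception in (ii) arises because a single cost function cannot be the worst one for two different precisions at once.

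\section{An application to Cournot games}\label{appl}

Firms face the inverse demand $\theta-\delta A$ and the production cost $a_i^2$, and welfare is total profit net of information costs \citep{vives1988}. Then $k=1+\delta/2$ and $\zeta=\eta=1$. Among Gaussian rules, full disclosure is best below a threshold value of $\delta$ and no disclosure is best above it \citep[Corollary 9]{ui2022a}. Among all rules, a gap opens around that threshold.

\begin{corollary}\label{cournot}
Assume \eqref{isocost} with $\lambda>0$. Full disclosure is optimal if and only if $\delta\leq2+4/\lambda$. No disclosure is optimal if and only if $\delta\geq2+4/\lambda+2\tau_\theta/\phi(0)$. If neither inequality holds, no Gaussian rule is optimal.
\end{corollary}

\section{Conclusion}\label{concl}

We have determined exactly when Gaussian disclosure is without loss, for known and for unknown costs. Three questions remain open. First, where Gaussian rules fail, we have found the best rule only in the limit of Proposition \ref{size}. We do not know it for a fixed cost, or in the region of Proposition \ref{robust}(ii). Second, the improving rules in Propositions \ref{main} and \ref{cone} speak in period 2, so the set of weights for which a late rule improves may be smaller than the cone \eqref{star}. Third, for costs that are not isoelastic, our criterion covers only symmetric equilibria.

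\appendix

\section{Proofs for Section \ref{model}}

Unless stated otherwise, we condition on $s_1$, and $\|\cdot\|$ is the $L^2$ norm. Represent the private signal of precision $t$ by $X_t=t\theta+B_t$, where $B$ is a Brownian motion independent of $\omega$. Let $\F_t$ be generated by the public messages and $(X_u)_{u\leq t}$. Since $X_t$ is sufficient for this path, $M_t=\E[T|\F_t]$. Hence $g(t)-g(u)=\|M_t-M_u\|^2$ for $u\leq t$.

For functions $Y$ of $\omega$, let $K_tY\equiv\E[\E[Y|\F_t]|\omega]$ and $K\equiv\int K_tdF$. These operators are self-adjoint on $L^2$ with spectrum in $[0,1]$. Optimality of actions means $A=KT$, that is,
\begin{equation}
(1-\alpha K)A=kK\theta.\label{fixed}
\end{equation}
Since $\|(1-\alpha K)^{-1}\|\leq1/\min\{1,k\}$, there is a unique solution for each $F$. It satisfies $\|A\|\leq\|\theta\|$. Thus $g\leq(|\alpha|+k)^2\|\theta\|^2$, and optimal precisions lie in an interval $[0,\bar t]$ that depends only on $\alpha$, $C$, and a bound on $\|\theta\|$.

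\begin{proof}[Proof of Lemma \ref{exist}]
For bounded $Y$, Bayes' formula shows that $\E[Y|\F_t]$ has continuous paths. So $K_t$ is strongly continuous in $t$. By \eqref{fixed}, $g(t)=\E[TK_tT]$ is jointly continuous in $t$ and $F$, with the weak topology on distributions over $[0,\bar t]$. The Kakutani--Fan--Glicksberg theorem gives an $F$ concentrated on optimal precisions. Such $F$ are the zeros of $\max_t(g-C)-\int(g-C)dF$, which is continuous in $F$ and measurable in $s_1$. They can therefore be selected measurably.

Under a Gaussian rule with $z<\infty$, the solution of \eqref{fixed} is linear. The coefficient of $\theta$ in $T$ is $\Lambda=k/(1-\alpha\int\frac{\tau}{\tau+z}dF)>0$. Hence $g(t)=\text{const}-\Lambda^2/(t+z)$ is strictly concave, and all agents choose the same $\tau$. For a common $\tau$, $\Lambda/(\tau+z)=\Psi(\tau,z)$, which gives the formulas. If $z=\infty$, then $a=\theta$ and nobody buys information.
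\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(i) Since $\E[(T-M_t)X_t]=0$ and $\E[TB_t]=0$, we have $t\Phi_t=\E[M_tB_t]=\E[\cov[M_t,B_t|\omega]]$. The Cauchy--Schwarz inequality gives $t\Phi_t^2\leq d_t$.

Given $\omega$, $M_u$ and $M_t$ are functions of $B_u$ and $B_t$. By \citet{gebelein1941}, the correlation between functions of two jointly normal variables is at most the absolute correlation between the variables. Thus
\begin{equation}
\E[\cov[M_u,M_t|\omega]]\leq\sqrt{(u/t)d_ud_t}.\label{geb}
\end{equation}
Therefore $g(t)-g(u)\geq d_t+d_u-2\sqrt{(u/t)d_ud_t}\geq(1-u/t)d_t$.

(ii) For $t>\tau$, part (i) and optimality give
\[
(t-\tau)\Phi_t^2\leq(t-\tau)d_t/t\leq\|M_t-M_\tau\|^2\leq C(t)-C(\tau).
\]
As $t\downarrow\tau$, $M_t\to M_\tau$ in $L^2$. Hence $d_\tau\leq\tau C'(\tau)$ and $\Phi_\tau^2\leq C'(\tau)$. Now let $tC'(t)=d_\tau$. If $d_\tau>0$, then $\Phi_\tau^2\leq d_\tau/\tau\leq d_\tau/t=C'(t)$. If $d_\tau=0$, then either $\tau=t=0$ or $\Phi_\tau=0$, and the claim follows again.

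(iii) Only the last inequality needs proof. We have $2D=\iint\|M_u-M'_t\|^2dF(u)dF(t)$, where $M'$ uses an independent Brownian motion. For optimal $u\leq t$, \eqref{geb} and (ii) give
\begin{align*}
\|M_u-M'_t\|^2&=C(t)-C(u)+2\E[\cov[M_u,M_t|\omega]]\\
&\leq(t-u)C'(t)+2u\sqrt{C'(u)C'(t)}\leq uC'(u)+tC'(t).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{welfare}]
From $\E[(T-a)a]=0$ and $T-A=k(\theta-A)$, we get $D=k\E[(\theta-A)A]$. Also $\Phi=k\E[(\theta-A)\theta]$. Subtraction and the Cauchy--Schwarz inequality give \eqref{parabola}. Unconditionally, $\E[T-a]=0$ gives $\E[A]=0$, and $\E[\theta A]=V+D/k$, which yields the formula for $W$. Adding the expressions for $D$ and $\Phi$ gives $V=\sigma^2-(\Phi+D)/k$, and hence \eqref{gain}.
\end{proof}

\section{Proofs for Section \ref{convex}}

We first recall the filtering equations; see \citet{gwsv2011} for the resulting derivatives when $T=\theta$. Let $\hat\theta_t$ and $\nu_t$ be the mean and variance of $\theta$ given $\F_t$, and put
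\[
\gamma_t\equiv\cov[T,\theta|\F_t],\qquad\chi_t\equiv\E[(T-M_t)(\theta-\hat\theta_t)^2|\F_t].
\]
The innovation $\hat B_t=X_t-\int_0^t\hat\theta_udu$ is a Brownian motion. It\^o's formula applied to Bayes' formula gives $dM_t=\gamma_td\hat B_t$ and $d\gamma_t=\chi_td\hat B_t-\gamma_t\nu_tdt$. So on any compact interval where $\gamma_t$, $\chi_t$, and $\gamma_t\nu_t$ are bounded in $L^2$, $g'$ is Lipschitz and
\begin{equation}
g'(t)=\E[\gamma_t^2],\qquad g''(t)=\E[\chi_t^2-2\gamma_t^2\nu_t]\ \text{ a.e.}\label{deriv}
\end{equation}
Likewise, $d\hat\theta_t=\nu_td\hat B_t=\nu_t(\theta-\hat\theta_t)dt+\nu_tdB_t$. Let $m_j\equiv\E[|\theta|^j|s_1]$. Jensen's inequality gives $\E[\nu_t^2]\leq m_4$ and $\E[\nu_t^3]\leq m_6$, so
\begin{equation}
\|\hat\theta_t-\hat\theta_u\|^2\leq(t-u)m_4,\qquad\|\E[\hat\theta_t-\hat\theta_0|\omega]\|\leq t\sqrt{m_6}.\label{moments}
\end{equation}

\begin{lemma}\label{stable}
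Take a centered normal state and a late Gaussian signal, with total precision $z<\infty$. Change the law of the state in one of two ways:
\begin{enumerate}[\em (a)]
\item condition it on $[-n,n]$, where $n\to\infty$;
\item multiply its density by a factor that is uniformly $1+O(\varepsilon)$ and preserves its mean and variance, where $\varepsilon\to0$.
\end{enumerate}
Fix $\bar t$, and let all agents have precision $\tau\leq\bar t$. Then $g$ is eventually concave on $[0,\bar t]$. With $\Psi=\Psi(\tau,z)$, the vector $(\Phi,D,g'(\tau))$ differs from $(\Psi,\tau\Psi^2,\Psi^2)$ by $o(1)$ in case (a) and by $O(\varepsilon^2)$ in case (b). These statements are uniform in $\tau$.
\end{lemma}

\begin{proof}
Norms and operators refer to the changed law. The superscript $\circ$ marks the linear functions that describe the original Gaussian model.

The posterior given $\F_t$ is $N(\hat\theta^\circ_t,1/(t+z))$, truncated or reweighted. Its fourth central moment is uniformly bounded. This is clear in case (b). In case (a), it holds because multiplying a normal density by a log-concave function does not increase this moment \citep[Theorem 5.1]{bl1976}. Let
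\[
\Delta\equiv\sup_{t\leq\bar t}\Big(\|\hat\theta_t-\hat\theta^\circ_t\|+\|\nu_t-(t+z)^{-1}\|+\|\E[(\theta-\hat\theta_t)^3|\F_t]\|\Big).
\]
In case (b), $\Delta=O(\varepsilon)$. In case (a), the three variables vanish uniformly on $\{|\hat\theta_t^\circ|\leq n/2\}$. The changed density is eventually at most twice the original one, so the complement has uniformly vanishing probability and the variables are bounded in $L^4$. Hence $\Delta\to0$.

Let $\Lambda=(\tau+z)\Psi$. By \eqref{fixed}, $(1-\alpha K)(A-A^\circ)=\Lambda\E[\hat\theta_\tau-\hat\theta_\tau^\circ|\omega]$. Thus $\|T-T^\circ\|$ and $\|a-a^\circ\|$ are $O(\Delta)$. The conditional Cauchy--Schwarz inequality now shows that $\|\gamma_t-\Lambda/(t+z)\|$ and $\|\chi_t\|$ are $O(\Delta)$. By \eqref{deriv},
\[
g''(t)=-2\Lambda^2/(t+z)^3+O(\Delta),\quad\Phi=\E[\gamma_\tau]=\Psi+O(\Delta),\quad g'(\tau)=\Phi^2+O(\Delta^2).
\]
Lemma \ref{key}(i) gives $\tau\Phi^2\leq D\leq\tau g'(\tau)$. It remains to show that $\Phi=\Psi+O(\varepsilon^2)$ in case (b).

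We use a team objective, as in \citet{radner1962}. For an $\F_\tau$-measurable action $b$, let
\[
J(b)\equiv\|b-\E[b|\omega]\|^2+k\|\E[b|\omega]-\theta\|^2 .
\]
Its derivative at $a$ in the direction $b$ is $2\E[(a-T)b]=0$. So $J(a^\circ)=J(a)+O(\varepsilon^2)$. By \eqref{parabola}, $J(a)=\Phi$. Since $a^\circ$ is linear, $J(a^\circ)$ depends only on the first two moments of the state, and it equals $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
(i) Given $s_1$, let $\tau$ be the common precision and define $t\leq\tau$ by $tC'(t)=D$. By Lemma \ref{key}(ii) and \eqref{parabola}, $(t,\Phi)\in S$ and $\Sigma(t,\Phi)\leq\E[\theta^2|s_1]$. The conditional value of \eqref{gain} is at most $w(t,\Phi)$, since $C(t)\leq C(\tau)$. The vector $(w,\Sigma)$ is integrable in $s_1$, because $C(t)\leq D\leq\Phi\leq k\E[\theta^2|s_1]$. Its mean lies in the convex hull of its range, so $G\leq R$.

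(ii) For any law of the state, call the right side of \eqref{gain} the gain. It is additive across values of $s_1$.

We use the following device twice. With probability $\pi$, the state and the late signal are as in Lemma \ref{stable}. Otherwise the late message reveals the state. Agents learn only in period 3 which case occurred, so the value of precision is $\pi g$ plus a constant. Choose $\bar t$ to bound the optimal precisions. Since $g$ is concave on $[0,\bar t]$, a common precision $\tau$ is an equilibrium if
\begin{equation}
\pi g'(\tau)\leq C'(\tau),\ \text{ with equality if }\tau>0.\label{tune}
\end{equation}

\emph{Step 1: approximating a point of $S$.} Let $\tau C'(\tau)<\Phi<\sqrt{C'(\tau)}$, and put $z=k(\Phi-\tau C'(\tau))/C'(\tau)$. Then $\Psi(\tau,z)=C'(\tau)/\Phi$. With probability $\pi$, draw the state from $N(0,1/z)$ conditioned on $[-n,n]$ and say nothing. Otherwise draw it uniformly from $[-1/n,1/n]$ and reveal it. Set $\pi=C'(\tau)/g'(\tau)$, which tends to $\Phi^2/C'(\tau)<1$. Then \eqref{tune} holds. The sensitivity tends to $\Phi$ and the dispersion to $\tau C'(\tau)$. So the gain tends to $w(\tau,\Phi)$, while the variance of the state tends to $\Sigma(\tau,\Phi)$. The point $(0,0)$ is approximated by taking $\pi=0$.

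\emph{Step 2: a better prior.} Since $R>G^*$, some lottery has $\E[w]>G^*$ and $\E[\Sigma]\leq\sigma^2$. Mix it slightly with $(0,0)$ and lower its positive values of $\Phi$ slightly. Then $\E[\Sigma]<\sigma^2$ and Step 1 applies to each of its points. Combine the approximations, with $s_1$ announcing which point was drawn. Next add to the state an independent shift $\pm h$, also announced in $s_1$. This shifts all actions equally and leaves the gain unchanged. For suitable $h$, we obtain a law $Q$ with mean zero, variance $\sigma^2$, bounded support, and bounded density. Under $Q$, we have a rule and a symmetric equilibrium with gain $G'>G^*$.

\emph{Step 3: splitting the true prior.} For small $\varepsilon$, write $N(0,\sigma^2)=\varepsilon Q+(1-\varepsilon)Q_\varepsilon$. The law $Q_\varepsilon$ is as in case (b) of Lemma \ref{stable}. Let $s_1$ announce the component, and follow Step 2 on $Q$.

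Let $\tau_y$ attain $G^*$. If $\tau_y=\infty$, reveal the state on $Q_\varepsilon$, which gives the gain $G^*=0$ there. Otherwise use the device on $Q_\varepsilon$, with the signal of precision $\tau_y$ and with revelation independent of the state. Put
\[
\tau=\phi(\tau_y+\varepsilon^{3/2}),\qquad\pi=\min\{1,C'(\tau)/g'(\tau)\}.
\]
With $z=\tau_\theta+\tau_y$, we have $g'(\tau)=\Psi(\tau,z)^2+O(\varepsilon^2)$. Also $C'(\tau)\geq\Psi(\tau,z+\varepsilon^{3/2})^2$, with equality if $\tau>0$. For small $\varepsilon$, it follows that $C'(\tau)<g'(\tau)$ whenever $\tau>0$, so \eqref{tune} holds. Moreover, $\pi=1-O(\varepsilon^{3/2})$ and $\tau=\phi(\tau_y)+O(\varepsilon^{3/2})$. The gain on $Q_\varepsilon$ is therefore $G^*+O(\varepsilon^{3/2})$.

The total gain is $G^*+\varepsilon(G'-G^*)+O(\varepsilon^{3/2})$, which exceeds $G^*$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
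A Gaussian rule with $\tau_y>0$ has $\Sigma<\sigma^2$, so its outcome can be mixed slightly with any point of $S$. Hence it attains $R$ if and only if it maximizes $w$ on $S$.

(i) We need $w\leq0$ on $S$. If $p<0$, this fails at $(\tau,\sqrt{C'(\tau)})$ for small $\tau>0$. Let $p\geq0$. A precision $\tau>0$ occurs in $S$ if and only if $\tau^2C'(\tau)<1$, and then $\sup_\Phi w(\tau,\Phi)=(q-p)\tau C'(\tau)-C(\tau)$.

(ii) If $p>0$, lowering $\Phi$ raises $w$. If $p\leq0$, then $w(\tau,\cdot)$ is largest at $\Phi=\sqrt{C'(\tau)}$, which is the Gaussian outcome for $z=k/\Phi-k\tau>0$. Conversely, the Gaussian outcome for each $z\in(0,\infty]$ belongs to $S$.
\end{proof}

\section{Proofs for Sections \ref{iso} and \ref{crowd}}

\begin{proof}[Proof of Proposition \ref{cone}]
Here $\Phi$ and $D$ are unconditional. Define $H(tC'(t))\equiv\sqrt{C'(t)}$. Under \eqref{isocost}, $H(D)$ is proportional to $D^{\lambda/(2+2\lambda)}$, so $H$ is concave and nondecreasing. Let $\hat q\equiv\xi-p$. Lemmas \ref{key} and \ref{welfare} and Jensen's inequality show that every equilibrium of every rule satisfies
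\begin{equation}
G\leq-p\Phi+\hat qD,\qquad\Phi\leq H(D),\qquad D\leq\bar D(\Phi)\equiv\Phi-\Phi^2/(k\sigma^2).\label{lens}
\end{equation}
The first inequality is an equality for Gaussian rules. Let $tC'(t)=D$. Then $\Phi^2\leq C'(t)$ and $t\Phi^2\leq D\leq\bar D(\Phi)$, so
\begin{equation}
\Phi\leq\min\{\sqrt{C'(t)},\Psi(t,\tau_\theta)\}\leq\bar\Psi\equiv\Psi(\phi(0),\tau_\theta).\label{cap}
\end{equation}
For the second inequality, use the first term if $t<\phi(0)$ and the second otherwise.

Suppose that $\hat q\leq0$. If $\Phi=0$, then $G\leq0\leq G^*$. Otherwise let $t'\leq t$ be the least precision with $C'(t')\geq\Phi^2$, and put $z=k/\Phi-kt'$. By \eqref{cap}, $z\geq\tau_\theta$. The Gaussian rule with this $z$ induces the precision $t'$, the sensitivity $\Phi$, and the dispersion $t'\Phi^2\leq D$. Hence $G\leq G^*$.

Now let $f(x)\equiv-px+\hat q\bar D(x)$. We have
\[
f'(0)=\frac{k\xi-2\eta}{k},\qquad f'(\bar\Psi)=\frac{\phi(0)(k\xi-2\eta)-\tau_\theta\xi}{k\phi(0)+\tau_\theta}.
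\]
So \eqref{star} is equivalent to $f'(0)>0>f'(\bar\Psi)$, which requires $\hat q>0$. For $\hat q>0$, $f$ is strictly concave and
\begin{equation}
G\leq\max_{0\leq x\leq\bar\Psi}f(x).\label{fbound}
\end{equation}
The values $f(0)$ and $f(\bar\Psi)$ are the gains of full and no disclosure. If \eqref{star} fails, the maximum is at an endpoint, which proves (i).

If \eqref{star} holds, the maximizer $x^*$ is interior. The concave function $H(\bar D(x))-x$ is nonnegative at $0$ and at $\bar\Psi$, and hence at $x^*$. Define $t$ by $tC'(t)=\bar D(x^*)$. Then $(t,x^*)\in S$, with $\Sigma=\sigma^2$ and $w=f(x^*)$. A Gaussian rule has $D=\Phi-z\Phi^2/k$, which is less than $\bar D(\Phi)$ except under full or no disclosure. Thus $G^*<f(x^*)\leq R$, and Proposition \ref{main} gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
Since $\eta\leq0<\zeta$, Lemma \ref{key}(iii) gives
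\begin{equation}
W\leq\xi\E[c\tau_i^{1+\lambda}]=\xi c^{-1/\lambda}\E[(c\tau_i^\lambda)^r].\label{upper}
\end{equation}
Under a Gaussian rule, $c\tau^\lambda=\Psi^2\leq(k\sigma^2)^2$. Under no disclosure, $\Psi\to k\sigma^2$ and $V=\sigma^2\tau D=o(D)$. This gives the first limit.

\emph{Upper bounds.} Below, $L$ denotes constants that depend only on $\alpha$ and $\lambda$. Given $s_1$, let $\tau$ be the largest point of the support of $F$. It is optimal because $g$ is continuous. By \eqref{fixed}, $(1-\alpha K)(A-\hat\theta_0)=kK(\theta-\hat\theta_0)$. So \eqref{moments} gives, for $u\leq\tau$,
\begin{align*}
\sqrt{C(\tau)-C(u)}\leq\|M_\tau-M_u\|&\leq k\|\hat\theta_\tau-\hat\theta_u\|+|\alpha|\,\|A-\hat\theta_0\|\\
&\leq k\sqrt{(\tau-u)m_4}+L\min\{\sqrt{\tau m_4},\tau\sqrt{m_6}\}.
\end{align*}
Taking $u=0$ yields $c\tau^\lambda\leq Lm_4$. Taking $u=(1-h)\tau$ with $h\in(0,1)$ then yields
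\[
(1-h)^{\lambda/2}(c\tau^\lambda)^{1/2}\leq km_4^{1/2}+Lh^{-1/2}(m_4/c)^{1/(2\lambda)}m_6^{1/2}.
\]
By Jensen's inequality, each moment of $m_4$ and $m_6$ is bounded uniformly over rules. Take $L^{2r}$ norms over $s_1$, let $c\to\infty$, and then let $h\to0$. We get $\E[(c\tau_i^\lambda)^r]\leq k^{2r}\E[m_4^r]+o(1)$, uniformly over rules and equilibria. For late rules $m_4=3\sigma^4$, and for all rules $\E[m_4^r]\leq\E|\theta|^{4r}$. Now apply \eqref{upper}.

\emph{Attainment.} Use the stated rule at either date, and let $I$ be the indicator of $|\theta|\leq\log c$. The function $\ell(x)\equiv\E[\tanh(x+\sqrt xZ)]$ is smooth on $[0,\infty)$, with $0\leq\ell'\leq1$ and $\ell(x)=x-x^2+O(x^3)$. Where $I=1$, the public posterior is uniform on $\pm|\theta|$, so $K_t\theta=\ell(t\theta^2)\theta$. A common precision $\tau$ gives $T=\Lambda\theta$ there, with $\Lambda=k/(1-\alpha\ell(\tau\theta^2))\leq\max\{1,k\}$. Hence
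\[
g'(t)=\E[\Lambda^2\theta^4\ell'(t\theta^2)I\,|\,s_1]\leq L\log^4c .
\]
Optimal precisions are therefore at most $t_c\equiv(L\log^4c/c)^{1/\lambda}$. Since $t_c\log^2c\to0$, $g$ is concave on $[0,t_c]$ for large $c$. By continuity, $g'(\tau)=c\tau^\lambda$ has a solution in $[0,t_c]$, and the least one defines a symmetric equilibrium.

Where $I=1$, the dispersion and volatility given $|\theta|$ are $\Lambda^2\theta^2\ell(1-\ell)$ and $\Lambda^2\theta^2\ell^2$, with $\ell=\ell(\tau\theta^2)$. So, uniformly in $s_1$,
\[
c\tau^\lambda=(1+o(1))k^2\E[\theta^4I|s_1],\qquad D=(1+o(1))c\tau^{1+\lambda},
\]
and the volatility from $I=1$ is $o(D)$. The remaining volatility is $\E[\theta^2(1-I)]=o(c^{-1/\lambda})$. Thus $W=\xi c^{-1/\lambda}k^{2r}\E[\E[\theta^4I|s_1]^r]+o(c^{-1/\lambda})$, which gives both limits.
\end{proof}

\section{Proofs for Sections \ref{unknown} and \ref{appl}}

\begin{proof}[Proof of Proposition \ref{robust}]
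The condition in (ii) is the third case in the definition of $G_\kappa^*$.

\emph{Step 1: a Gaussian rule guarantees $G_\kappa^*$.} This step follows \citet{ui2022a}. Under a Gaussian rule, $\tau\leq\kappa$ and $C(\tau)\leq\tau C'(\tau)=D$. Hence
\[
G\geq G^0(\tau,z)\equiv-p\Psi+(q-1)\tau\Psi^2,\qquad\Psi=\Psi(\tau,z).
\]
In the first case, full disclosure gives $0$. In the second, no disclosure gives $G^0=f_0(\Psi)$ with $\Psi\in[\Psi_\kappa,k\sigma^2]$, and $f_0$ is concave.

In the third case, let $x^*>0$ be the maximizer, and choose $z_0\geq\tau_\theta$ with $\Psi(\kappa,z_0)=x^*$. For $\tau\leq\kappa$, we have $2(1-q)\tau\Psi(\tau,z_0)\leq2(1-q)\kappa x^*\leq-p$. So
\[
\partial G^0(\tau,z_0)/\partial\tau=-\Psi^2\big(-p+1-q-2(1-q)\tau\Psi\big)<0 .
\]
Thus $G^0(\cdot,z_0)$ has the minimum $G_\kappa^*$ on $[0,\kappa]$, attained only at $\kappa$.

\emph{Step 2: no rule does better in the first two cases.} Fix a rule and let $C(\tau)=c\tau$. By \eqref{lens}, $D\leq\Phi\leq\sqrt c$. Letting $c\to0$ settles $\kappa=\infty$.

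Next let $c\to\infty$. If nobody buys information, then $T=k\theta+\alpha\hat\theta_0$. By \eqref{moments}, this is an equilibrium after every $s_1$ with $k^2m_4\leq c$, and the conditional gain is then at most $\max\{0,-p\}km_2$. After other messages choose any equilibrium, whose gain is at most $(|p|+|q|)km_2$. By dominated convergence, the guarantee is at most $\max\{0,-p\}k\sigma^2$. This settles $\eta\geq0$, and gives the bound $f_0(k\sigma^2)$ when $\eta<0$.

In the second case, also take $c=\Psi_\kappa^2$, so that $\phi(0)=\kappa$. By \eqref{lens} and \eqref{cap}, the guarantee is at most $\max_{[0,\Psi_\kappa]}f_0$. If $f_0'(\Psi_\kappa)\geq0$, this equals $f_0(\Psi_\kappa)$. Otherwise $f_0(k\sigma^2)\leq f_0(\Psi_\kappa)$ by concavity. Either way, the guarantee is at most $G_\kappa^*$.

\emph{Step 3: no late rule does better in the third case.} Fix a late rule and $\tau\in(0,\kappa)$, and solve \eqref{fixed} with the common precision $\tau$. If $D=0$, then $\Phi=0$ and $a=\theta$. A noisy private signal cannot make a nondegenerate posterior degenerate, so the rule reveals the state and guarantees $0\leq G_\kappa^*$. Assume $D>0$. We construct a cost under which $\tau$ is an equilibrium and $C(\tau)$ is nearly $D$.

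We first show that $g'$ is Lipschitz near $\tau$. Since $\theta-\hat\theta_t=-(B_t-\E[B_t|\F_t])/t$, each moment of this error is bounded for $t$ near $\tau$. By \eqref{fixed}, $(1-\alpha K)(A-\theta)=K\theta-\theta$, and the right side has all moments. Write
\[
1-\alpha K=(1-\alpha/2)\big(1-\rho(2K-1)\big),\qquad\rho\equiv\alpha/(2-\alpha)\in(-1,1).
\]
The norm of $2K-1$ is at most $1$ on $L^2$ and at most $3$ on $L^\infty$. By the Riesz--Thorin theorem, $\rho(2K-1)$ has norm less than one on $L^j$ for some $j>2$. Hence $A-\theta\in L^j$. As $T=\theta+\alpha(A-\theta)$, the error $T-M_t$ is bounded in $L^j$ near $\tau$. By H\"older's inequality, \eqref{deriv} applies, so $g'$ has a Lipschitz constant $L$ near $\tau$.

Fix $c\in(0,D/\tau)$. By Lemma \ref{key}(i), $b\equiv g'(\tau)-c>0$. Choose a small $h\in(0,\tau)$ with $Lh\leq b/2$, and define $C$ by $C(0)=0$ and
\[
C'(t)=c+be^{N(t-\tau)} .
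\]
For large $N$, $C\in\Gamma_\kappa$ because $\tau<\kappa$. Moreover, $\tau$ maximizes $g-C$, as the following four cases show.
\begin{itemize}
\item For $t<\tau-h$, Lemma \ref{key}(i) gives $g(\tau)-g(t)\geq(\tau-t)D/\tau\geq c(\tau-t)+b/N\geq C(\tau)-C(t)$.
\item On $[\tau-h,\tau]$, $g'(t)-C'(t)\geq b(1-e^{-N(\tau-t)})-L(\tau-t)$. This bound is concave in $t$ and nonnegative at both endpoints.
\item On $[\tau,\tau+h]$, $C'(t)-g'(t)\geq(bN-L)(t-\tau)\geq0$.
\item For $t>\tau+h$, $C(t)-C(\tau)\geq b(e^{Nh}-1)/N\geq\|T\|^2\geq g(t)-g(\tau)$.
\end{itemize}
Since $C(\tau)\geq c\tau$, letting $c\uparrow D/\tau$ shows that the guarantee is at most
\[
-p\Phi-(1-q)D\leq-p\Phi-(1-q)\tau\Phi^2 .
\]
Here $\Phi\leq\Psi(\tau,\tau_\theta)$, by $\tau\Phi^2\leq D$ and \eqref{parabola}. Letting $\tau\uparrow\kappa$ gives the bound $G_\kappa^*$. This completes (i).

\emph{Step 4: an early lottery does better in the third case.} Let $z_1=z_0+k\kappa/2$. Use $z_1$ with probability $\varepsilon$ and $z_0$ otherwise, and announce the choice in period 2. For every $C\in\Gamma_\kappa$, the induced precisions lie in the compact set
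\[
P\equiv\{(\tau_0,\tau_1):\ 0\leq\tau_1\leq\tau_0\leq\kappa,\ \tau_0-\tau_1\leq\kappa/2\}.
\]
Let $x_j=\Psi(\tau_j,z_j)$, so that $x_1\leq x_0$ on $P$. Convexity and the first-order conditions give $C(\tau_1)\leq\tau_1x_1^2$ and $C(\tau_0)\leq\tau_1x_1^2+(\tau_0-\tau_1)x_0^2$. Therefore $G\geq(1-\varepsilon)U_0+\varepsilon U_1$, where
\[
U_0\equiv G^0(\tau_0,z_0)+\tau_1(x_0^2-x_1^2),\qquad U_1\equiv G^0(\tau_1,z_1).
\]
By Step 1, $U_0\geq G_\kappa^*$ on $P$, with equality only at $(\kappa,\kappa/2)$. At that point, $U_1=G_\kappa^*+(1-q)\kappa(x^*)^2/2$. So $U_1>G_\kappa^*$ on a neighborhood of the point, and $U_0$ is bounded away from $G_\kappa^*$ outside it. For small $\varepsilon>0$, the minimum of $(1-\varepsilon)U_0+\varepsilon U_1$ on $P$ exceeds $G_\kappa^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cournot}]
Here $\eta=1$ and $\xi=\lambda/(1+\lambda)$, so \eqref{star} reads $2/\xi<k<2/\xi+\tau_\theta/\phi(0)$. If $k\leq2/\xi$, then $p>0$ and $\hat q\leq p$. Full disclosure is then optimal by \eqref{lens}, and no disclosure is strictly worse because it has $D<\Phi$. If $k\geq2/\xi+\tau_\theta/\phi(0)$, then $\hat q>0$ and $f$ is strictly increasing on $[0,\bar\Psi]$. By \eqref{fbound}, no disclosure is optimal and full disclosure is not. Proposition \ref{cone}(ii) covers the remaining values. Substituting $k=1+\delta/2$ gives the result.
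\end{proof}

\end{document}
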